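\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{times}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\var}{\mathrm{var}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Satisfiability of $\beta$-Acyclic CNF Formulas: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ordyniak, Paulusma,
and Szeider that {\sc Satisfiability} (SAT) is polynomial-time solvable for
$\beta$-acyclic CNF formulas. The difficult step is to show that such a
formula has a variable whose clauses have nested variable sets. We replace
the structure theory used for this step by one extremal argument: every
variable outside a maximal proper convex set has the required property.

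\medskip
\noindent
{\bf Keywords} $\beta$-acyclic hypergraph, nest point, convex set,
variable elimination.
\end{abstract}

\section{Introduction}

We study SAT for CNF formulas whose hypergraphs are acyclic. Among the
degrees of acyclicity described by Fagin~\cite{Fagin}, the most general one,
$\alpha$-acyclicity, leaves SAT {\sf NP}-complete~\cite{SS}. Ordyniak,
Paulusma, and Szeider~\cite{OPS} proved that the next one,
$\beta$-acyclicity, makes it tractable. Their algorithm repeatedly eliminates
a \emph{nest point}, that is, a vertex whose hyperedges form a chain under
inclusion. The elimination is easy to analyze. The difficulty lies in showing
that a nest point exists, and for this they pass to the incidence graph and
quote a theorem on chordal bipartite graphs~\cite{HMP,Uehara}. Later
algorithms for counting and optimization on $\beta$-acyclic
hypergraphs~\cite{BCM,Boros} also take nest points from the literature.

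The existence of nest points goes back to Brouwer and Kolen~\cite{BK}. It can
also be derived by ordering the incidence matrix doubly lexically and then
extracting a cycle from a forbidden $2\times2$ submatrix~\cite{HKS,Lubiw}.
The simplest earlier proof known to us is that of
Brault-Baron~\cite[Theorem~7]{BB}, recently followed by
Watanabe~\cite{Watanabe}. It is an induction on a stronger statement, about
two nest points, and it draws on a separate result about leaves of
$\alpha$-acyclic hypergraphs.

\paragraph{Our Results}
In Section~\ref{sec:poly} we prove the theorem of~\cite{OPS} from the
definition of $\beta$-acyclicity, without using any external result. The new
part is the proof of Lemma~\ref{lem:nest}. It takes a maximal proper convex
set of vertices and shows, by adding a single hyperedge, that every vertex
outside this set is a nest point. It uses no induction, no ordering of the
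vertices or hyperedges, and no auxiliary graph.

The ingredients have the following sources. Our convex sets are those of the
simple-path convexity of Farber and Jamison~\cite{FJ}, who related it to
totally balanced (that is, $\beta$-acyclic) hypergraphs and their nest points.
We therefore claim no novelty for the \emph{statement} of
Lemma~\ref{lem:nest}, only for its direct proof, which we have not seen
elsewhere. The choice of the added hyperedge adapts the maximum cardinality
search of Tarjan and Yannakakis~\cite{TY}. Lemma~\ref{lem:convex} is the usual
observation that a cycle blocks the reduction rules, and Lemma~\ref{lem:elim}
is a form of the Davis-Putnam step~\cite{DP} used in~\cite{OPS}.

\section{Preliminaries}\label{sec:pre}

\subsection{Formulas}

A \emph{clause} is a finite set of literals that does not contain both a
variable $x$ and its negation $\ol{x}$. A \emph{formula} is a finite set of
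clauses. We write $\var(C)$ and $\var(F)$ for the sets of variables of a
clause $C$ and a formula $F$, and we put $C-x=C\setminus\{x,\ol{x}\}$. A truth
assignment \emph{falsifies} a clause if it makes all its literals false. A
formula $F$ is \emph{satisfiable} if some assignment to $\var(F)$ falsifies
none of its clauses.

\subsection{Hypergraphs and Convex Sets}

A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ of vertices and a
set $E$ of subsets of $V$, its hyperedges. As in~\cite{OPS}, we call $H$
\emph{$\alpha$-acyclic} if all its vertices and hyperedges can be deleted by
the following two rules.
\begin{enumerate}
\item Delete a hyperedge that is empty or is a subset of another hyperedge.
\item Delete a vertex that lies in at most one hyperedge.
\end{enumerate}
We call $H$ \emph{$\beta$-acyclic} if $(V,E')$ is $\alpha$-acyclic for every
$E'\subseteq E$. A vertex is a \emph{nest point} if any two hyperedges
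containing it are comparable under inclusion. For a formula $F$, these terms
refer to the hypergraph $H(F)=(\var(F),\{\var(C)\mid C\in F\})$.

Let $S\subseteq V$. A \emph{walk outside $S$} is a sequence $g_1,\dots,g_k$ of
$k\geq1$ hyperedges in which any two consecutive ones share a vertex that is
not in $S$. It \emph{joins} each $a\in g_1$ to each $b\in g_k$. The set $S$ is
\emph{convex} if
\begin{enumerate}
\item[(*)] whenever a walk outside $S$ joins two vertices $a,b\in S$, one of
its hyperedges contains both $a$ and $b$.
\end{enumerate}
In particular, the empty set is convex.

\section{Polynomial-time SAT Decision by Convex Sets}\label{sec:poly}

We use $\beta$-acyclicity only through the following lemma.

\begin{lemma}\label{lem:convex}
Every hyperedge of a $\beta$-acyclic hypergraph is convex.
\end{lemma}

\begin{proof}
Suppose that a hyperedge $e$ violates (*). Take a shortest violating walk
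$g_1,\dots,g_k$, joining $v_0\in e$ to $v_k\in e$. Then $k\geq 2$. For $0<i<k$
choose $v_i\in(g_i\cap g_{i+1})\setminus e$. Each $v_i$ lies only in those
hyperedges of the walk that have index $i$ or $i+1$, since otherwise we could
shorten the walk. Hence $g_1,\dots,g_k,e$ meet $\{v_0,\dots,v_k\}$ in the sets
\[
\{v_0,v_1\},\ \dots,\ \{v_{k-1},v_k\},\ \{v_k,v_0\},
\]
which form a cycle of length at least three. In the hypergraph with just these
$k+1$ hyperedges, neither rule can be the first to delete one of them or one
of the vertices $v_i$. So that hypergraph is not $\alpha$-acyclic, a
contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:nest}
Let $H=(V,E)$ be a hypergraph whose hyperedges are all convex, and let $S$ be
maximal among the convex proper subsets of $V$. Then every vertex of
$Y=V\setminus S$ is a nest point.
\end{lemma}

\begin{proof}
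We claim that every hyperedge that meets $Y$ contains $Y$. Otherwise, among the
hyperedges that meet $Y$ without containing it, choose $f$ with $|f\cap S|$
largest. Since $S\subsetneq S\cup f\subsetneq V$, we obtain a contradiction by
showing that $S\cup f$ is convex.

Let $g_1,\dots,g_k$ be a walk outside $S\cup f$ that joins $a,b\in S\cup f$.
If $a,b\in S$ or $a,b\in f$, then (*) follows from the convexity of $S$ or of
$f$. So by symmetry let $a\in S\setminus f$ and $b\in f\setminus S$. After
dropping an initial part of the walk, we may assume that $a$ lies only in
$g_1$. As $b\in(g_k\cap f)\setminus S$, the sequence $g_1,\dots,g_k,f$ is a
walk outside $S$. It joins $a$ to every vertex of $f\cap S$, and only its
first hyperedge contains $a$. The convexity of $S$ thus gives
\[
g_1\cap S\ \supseteq\ (f\cap S)\cup\{a\}\ \supsetneq\ f\cap S.
\]
Moreover, $g_1$ meets $Y$, because it has a successor in a walk outside $S$.
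By the choice of $f$ it follows that $g_1\supseteq Y$. Hence $g_1$ contains
both $a$ and $b$, and the claim is proved.

Now let $g$ and $h$ be hyperedges that contain a vertex $y\in Y$. By the
claim, both contain $Y$. If there were vertices $a\in g\setminus h$ and
$b\in h\setminus g$, then $a,b\in S$, and the walk $g,h$ would violate (*) for
$S$. Hence $g$ and $h$ are comparable.
\end{proof}

It remains to eliminate a nest point. For a variable $x$ of a formula $F$, let
$F^x$ consist of those clauses $D=C-x$, with $C\in F$, for which both
$D\cup\{x\}$ and $D\cup\{\ol{x}\}$ have a subset that is a clause of $F$.
Clearly $|F^x|\leq|F|$, and $F^x$ contains every clause of $F$ in which $x$
does not occur.

\begin{lemma}\label{lem:elim}
If $x$ is a nest point of $F$, then $F$ is satisfiable if and only if $F^x$ is.
\end{lemma}

\begin{proof}
Let $\tau$ be an assignment to $\var(F)\setminus\{x\}$, and let $\tau_i$ extend
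it by $x=i$. We show that $\tau$ falsifies a clause of $F^x$ if and only if
each of $\tau_0,\tau_1$ falsifies a clause of $F$. The forward implication
holds by the definition of $F^x$.

Conversely, let $\tau_i$ falsify $C_i\in F$ for $i=0,1$. If $x$ does not occur
in some $C_i$, then $C_i\in F^x$ and we are done. Otherwise $x\in C_0$ and
$\ol{x}\in C_1$. Since $x$ is a nest point, we may assume by symmetry that
$\var(C_0)\subseteq\var(C_1)$. Put $D=C_1-x$. As $\tau$ falsifies both $C_0-x$
and $D$, we have $C_0-x\subseteq D$. So $C_0\subseteq D\cup\{x\}$ and
$C_1=D\cup\{\ol{x}\}$, which means that $D\in F^x$.
\end{proof}

This leads to the following algorithm.

\medskip
\noindent\rule{\textwidth}{0.1mm}\\
{\bf Algorithm for a $\beta$-acyclic formula $F$}

\smallskip
\noindent
{\bf Step 1.} while $\var(F)\neq\emptyset$, find a nest point $x$ of $F$ and
replace $F$ by $F^x$

\smallskip
\noindent
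{\bf Step 2.} answer {\tt No} if $F$ contains the empty clause, and {\tt Yes}
otherwise\\
\noindent\rule{\textwidth}{0.1mm}

\begin{theorem}[Ordyniak, Paulusma, and Szeider~\cite{OPS}]\label{thm:main}
The satisfiability of $\beta$-acyclic CNF formulas is decidable in polynomial
time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:convex}, all hyperedges of $H(F)$ are convex at the start.
This property passes from $F$ to $F^x$. Indeed, every hyperedge of $H(F^x)$
has the form $e\setminus\{x\}$ for a hyperedge $e$ of $H(F)$, and a violating
walk $g_1\setminus\{x\},\dots,g_k\setminus\{x\}$ for $e\setminus\{x\}$ gives
the violating walk $g_1,\dots,g_k$ for $e$.

While $\var(F)\neq\emptyset$, the empty set is a convex proper subset of
$\var(F)$. So a maximal one exists, and $F$ has a nest point by
Lemma~\ref{lem:nest}. The final answer is correct by Lemma~\ref{lem:elim}.
Finding a nest point and computing $F^x$ only require comparing all pairs of
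clauses for each variable. Every round removes a variable and does not
increase the number of clauses, so the running time is polynomial.
\end{proof}

\section{Conclusion}

We have derived the tractability of $\beta$-acyclic SAT from one extremal
choice. Two further facts can be read off the same argument; neither is needed
for Theorem~\ref{thm:main}.

First, the proof of Lemma~\ref{lem:nest} describes a greedy search. Start with
$S=\emptyset$. As long as some hyperedge meets $V\setminus S$ without
containing it, add to $S$ such a hyperedge with the most vertices in $S$. The
set $S$ stays convex and proper, and at the end all vertices outside it are
nest points.

Second, the strengthened statement proved by Brault-Baron~\cite{BB} follows at
once. Let $y$ be a nest point of a $\beta$-acyclic hypergraph with $|V|\geq2$.
Let $e$ be the largest hyperedge other than $V$ that contains $y$, or let
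$e=\{y\}$ if there is none. Then $e$ is convex, so it extends to a maximal
convex proper subset of $V$. Any vertex outside that subset is a second nest
point, and it shares no hyperedge with $y$ except possibly $V$.

\end{document}
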